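\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Nonlinear ultrasound imaging with two short pulses:\\
an elementary uniqueness proof for the Westervelt equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Acosta, Uhlmann and Zhai that the
Dirichlet-to-Neumann map of the Westervelt equation with variable wave speed
determines the coefficient of nonlinearity. After a second order linearization,
we pair the square of a short pulse with a time-reversed pulse and apply
Gronwall's inequality along one geodesic. Neither Gaussian beams nor the
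inversion of a ray transform is needed. The geometric hypotheses also disappear:
measurements of duration $T$ determine the coefficient at every point within
travel time $T/2$ of the boundary.
\end{abstract}

\section{Introduction}

An intense ultrasound wave distorts as it travels, by an amount that depends on
the tissue and on any contrast agent present. Nonlinear ultrasound imaging uses
this distortion to form a picture of the medium. The mathematical question behind
it is whether measurements on the surface determine the strength of the
nonlinearity inside.

The goal of this paper is to answer that question by elementary means for the
lossless Westervelt model. Let $\Omega\subset\mathbb{R}^3$ be a bounded domain
with smooth boundary, and let $c>0$ and $\beta$ be smooth functions on
$\overline\Omega$. Write
\[
M=[0,T]\times\overline\Omega,\qquad \Sigma=[0,T]\times\partial\Omega,\qquad
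P=c^{-2}(x)\,\partial_t^2-\Delta .
\]
The pressure $p$ produced by a boundary profile $f$ satisfies
\begin{equation}\label{eq:W}
\begin{aligned}
Pp&=\beta(x)\,\partial_t^2(p^2) &&\text{in } M,\\
p&=f &&\text{on } \Sigma,\\
p=\partial_tp&=0 &&\text{on } \{t=0\}.
\end{aligned}
\end{equation}

The measurements are described by the Dirichlet-to-Neumann (DtN) map
\[
\Lambda_\beta f=\partial_\nu p|_\Sigma ,
\]
where $\nu$ is the outer unit normal. As in \cite{AUZ}, the speed $c$ is given,
$f$ vanishes near $t=0$ and is small in $C^6(\Sigma)$, and $p$ is the small
solution of \eqref{eq:W}. The existence of this solution, which rests on
\cite{DH}, is presupposed in the statement of the inverse problem. We use no
estimate from the existence theory, and no differentiability with respect to
$f$. We use only that $p$ is a classical solution for which the equation is
hyperbolic:
\begin{equation}\label{eq:hyp}
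p\in C^2(M),\qquad 2\beta p<c^{-2}.
\end{equation}

Inverse problems for nonlinear wave equations have developed rapidly since
\cite{KLU}. Acosta, Uhlmann and Zhai \cite{AUZ} proved uniqueness for
\eqref{eq:W} by constructing Gaussian beams, extracting a weighted geodesic ray
transform of $\beta$, and applying the injectivity theorems of \cite{FO} and
\cite{PSUZ}, the second of which builds on \cite{UV}. Reduction to a ray
transform is also the method of the stability theorem in \cite{Wen}, of the
constant speed result in \cite{ES}, and of recent work on third order acoustic
models \cite{QXYZ,FQZZ}. Uhlmann and Zhang \cite{UZ} took a different route,
through the microlocal analysis of three and four interacting waves. They assume
a non-trapping metric, a strictly convex boundary and a nonlinearity that is
nontrivial at each point, but need no condition on conjugate points or
foliations.

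Let $g=c^{-2}\mathrm{d}x^2$ be the travel time metric and put
$d(x)=\operatorname{dist}_g(x,\partial\Omega)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $T>0$ and $\beta_1,\beta_2\in C^\infty(\overline\Omega)$. Suppose that
$\Lambda_{\beta_1}f=\Lambda_{\beta_2}f$ for all small $f\in C^\infty(\Sigma)$
vanishing near $t=0$. Then $\beta_1(x)=\beta_2(x)$ at every
$x\in\overline\Omega$ with $2d(x)\le T$.
\end{theorem}

The number $2d(x)$ is the time that sound needs to reach $x$ from the boundary
and come back. Let $\operatorname{diam}_g(\Omega)$ denote the supremum of the
lengths of geodesics in $\Omega$. If it is finite, a maximal geodesic through
$x\in\Omega$ reaches $\partial\Omega$ at both ends, so
$2d(x)\le\operatorname{diam}_g(\Omega)$. Hence Theorem \ref{thm:main} implies
the following.

\begin{corollary}\label{cor}
If $T>\operatorname{diam}_g(\Omega)$, then $\Lambda_\beta$ determines $\beta$ on
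$\overline\Omega$.
\end{corollary}

This contains the main theorem of \cite{AUZ}. That theorem has the same
conclusion, and assumes in addition that $\partial\Omega$ is strictly convex and
that $g$ either has no conjugate points or satisfies the foliation condition of
\cite{UV}.

The idea of the proof is to stop a ray instead of following it across the
domain. We send a short pulse along a shortest path from the boundary, where it
meets no caustics. Its square acts as a source moving along that path. We test
this source against a time-reversed pulse, whose front crosses it at one point
and picks out the value of $\beta_1-\beta_2$ there. The reversed pulse also has a
bounded tail, but the tail sees only the part of the path that lies closer to the
boundary. Gronwall's inequality then applies.

The ingredients have earlier sources. The integral identity we start from is
essentially that of \cite{AUZ}. Lassas, Liimatainen, Potenciano-Machado and Tyni
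\cite{LLPT} inserted approximate delta waves into such an identity for a
semilinear equation with constant speed. They obtained point values in one space
dimension and the Radon transform in higher dimensions, and theirs is the closest
argument we know. Progressing wave expansions are classical \cite[Chapter VI]{CH}.
Their use in inverse problems, together with Volterra equations, is developed in
\cite{Rom87}; see \cite{Rom25} for a nonlinear equation. Probing along normal
geodesics for a time $2d(x)$ is familiar from the boundary control method
\cite{Bel,KKL}. In acoustics, the square of a beam appears as a line source in
Westervelt's parametric array \cite{Wes}, and counter-propagating waves were
proposed for imaging in \cite{Cain}. What we add is the combination of these
ideas into a Volterra inequality on a single ray.

Section \ref{sec:forward} contains the energy estimates we need, and Section
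\ref{sec:lin} derives the integral identity. In Section \ref{sec:proof} we
construct the pulses and prove Theorem \ref{thm:main}. Section \ref{sec:concl}
has some closing comments. All functions are real valued, and $\nabla$, $\Delta$
and $|\cdot|$ are Euclidean.

\section{Energy estimates for the forward problem}\label{sec:forward}

We take for granted the standard solvability of the linear wave equation
\cite[Section 7.2]{Evans}: if $F\in C^\infty(M)$ and $f\in C^\infty(\Sigma)$
vanish near $t=0$, there is a unique $z\in C^\infty(M)$ such that
\begin{equation}\label{eq:L}
Pz=F,\qquad z|_\Sigma=f,\qquad z=0\ \text{ near } t=0 .
\end{equation}
A smooth solution of $Pz=0$ on $M$ will be called a \emph{forward wave} if it
vanishes near $t=0$, and a \emph{backward wave} if it vanishes near $t=T$. We
recall two textbook facts with their proofs.

\begin{lemma}\label{lem:energy}
Let $z$ solve \eqref{eq:L}.
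\begin{enumerate}
\item[(a)] Let $\phi$ be Lipschitz on $\overline\Omega$, with
$|\nabla\phi|\le 1/c$ almost everywhere. If $F$ and $f$ vanish where
$t<\phi(x)$, then $z$ vanishes where $t\le\phi(x)$.
\item[(b)] If $f=0$, then $\sup_M|z|\le C\sup_M|\partial_tF|$, with
$C=C(\Omega,c,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $e=c^{-2}z_t^2+|\nabla z|^2$, so that
$e_t=2z_tF+2\operatorname{div}(z_t\nabla z)$. Integration by parts gives
\[
\frac{\mathrm{d}}{\mathrm{d}t}\int_\Omega(\phi-t)_+^2\,e\dd x
=-2\int_\Omega(\phi-t)_+\,\bigl(e+2z_t\nabla\phi\cdot\nabla z\bigr)\dd x\le0 .
\]
Thus $z_t=0$ where $t<\phi(x)$, and the claim follows by integrating in $t$.

(b) The identity
$\frac{\mathrm{d}}{\mathrm{d}t}\int_\Omega(c^{-2}z_{tt}^2+|\nabla z_t|^2)\dd x
=2\int_\Omega F_t\,z_{tt}\dd x$ bounds $\|z_{tt}(t)\|_{L^2}$ by $C\sup|F_t|$.
The same bound then holds for $\Delta z=c^{-2}z_{tt}-F$. By elliptic regularity
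it holds for $\|z(t)\|_{H^2}$, and $H^2(\Omega)\subset L^\infty(\Omega)$.
\end{proof}

Next we check that small solutions of \eqref{eq:W} are close to linear waves.
The computation is an instance of the relative energy method \cite{Daf}.

\begin{lemma}\label{lem:small}
Let $u$ be a forward wave, and let $p$ solve \eqref{eq:W} and \eqref{eq:hyp} with
$f=\delta u|_\Sigma$. Then $\|p-\delta u\|_{L^2(M)}=O(\delta^2)$ as
$\delta\to0$.
\end{lemma}

\begin{proof}
Put $q=p-\delta u$ and $Q=\int_0^tq$. Both vanish on $\Sigma$. Integrating the
equation once in time gives
$c^{-2}q_t-\Delta Q=\beta\,\partial_t(q+\delta u)^2$. Multiply by $2q=2Q_t$,
integrate over $\Omega$, and use
\[
2q\,\partial_t(q+\delta u)^2
=\partial_t\bigl(\tfrac43q^3+2\delta uq^2\bigr)+2\delta u_tq^2+4\delta^2uu_tq .
\]
With $\kappa=c^{-2}-\frac23\beta(2p+\delta u)$ and
$E=\int_\Omega(\kappa q^2+|\nabla Q|^2)\dd x$, the result is
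\[
E'=\int_\Omega\beta\,\bigl(2\delta u_tq^2+4\delta^2uu_tq\bigr)\dd x .
\]
By \eqref{eq:hyp}, $\kappa\ge\frac14c^{-2}$ for small $\delta$. Hence
$E'\le C(E+\delta^4)$, and $E(0)=0$ gives $E=O(\delta^4)$.
\end{proof}

\section{Second order linearization}\label{sec:lin}

From now on we assume the hypothesis of Theorem \ref{thm:main} and write
$b=\beta_1-\beta_2$. We claim that
\begin{equation}\label{eq:id}
\int_M b\,u^2v\dd x\dd t=0
\qquad\text{for every forward wave $u$ and backward wave $v$.}
\end{equation}
Indeed, $V(t,x)=\int_t^T(t'-t)\,v(t',x)\dd t'$ is a backward wave with
$V_{tt}=v$. Let $p_j$ solve \eqref{eq:W} with $\beta=\beta_j$ and
$f=\delta u|_\Sigma$. Since the DtN maps agree, $p_1-p_2$ has zero Cauchy data on
$\Sigma$, as well as on $\{t=0\}$. Green's formula and two integrations by parts
in $t$ give
\[
0=\int_M V\,P(p_1-p_2)
=\int_M V\,\partial_t^2\bigl(\beta_1p_1^2-\beta_2p_2^2\bigr)
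=\int_M\bigl(\beta_1p_1^2-\beta_2p_2^2\bigr)\,v .
\]
Divide by $\delta^2$ and let $\delta\to0$. By Lemma \ref{lem:small},
$p_j/\delta\to u$ in $L^2(M)$, which proves \eqref{eq:id}.

\section{Proof of the main theorem}\label{sec:proof}

By continuity it is enough to consider interior points. Fix $x_0\in\Omega$ with
$\ell:=d(x_0)\le T/2$. We will show that $b$ vanishes along a shortest path from
$\partial\Omega$ to $x_0$.

\subsection{Boundary normal coordinates}

For $y\in\partial\Omega$, let $\gamma_y$ be the unit speed geodesic of $g$ that
leaves $y$ in the inward normal direction. A shortest path from $\partial\Omega$
to $x_0$ is such a geodesic, say $\gamma=\gamma_{y_0}$, with $\gamma(\ell)=x_0$.
Fix $0<r<\rho<\ell$, and note that $2r<T$.

We use the standard fact that boundary normal coordinates are valid before the
cut locus \cite[Section 2.1]{KKL}. Precisely, $y_0$ has an open neighborhood
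$\Gamma\subset\partial\Omega$ such that $(y,s)\mapsto\gamma_y(s)$ is a
diffeomorphism from $\Gamma\times[0,\rho)$ onto a relatively open set
$N\subset\overline\Omega$, and $d(\gamma_y(s))=s$ there. This requires no
assumption on $g$. It holds because $\gamma$ still minimizes beyond $\rho$, so it
has no focal point on $[0,\rho]$ and is the only shortest path from
$\partial\Omega$ to $\gamma(\rho)$.

We use $(y,s)$ as coordinates on $N$. There $d=s$ is smooth, and
\[
|\nabla d|=1/c,\qquad \partial_s=c^2\,\nabla d\cdot\nabla,\qquad
\mathrm{d}x=J(y,s)\dd y\dd s
\]
with $J$ smooth and positive. For smooth functions $a$ on $N$ and $H$ on
$\mathbb{R}$, direct differentiation gives
\begin{equation}\label{eq:prog}
P\bigl(a\,H(t-d)\bigr)=(La)\,H'(t-d)-(\Delta a)\,H(t-d),
\qquad L=2c^{-2}\partial_s+\Delta d .
\end{equation}
The positive function
$A(y,s)=\exp\bigl(-\frac12\int_0^s(c^2\Delta d)(y,s')\dd s'\bigr)$ satisfies
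$LA=0$ and $A(y,0)=1$.

\subsection{Construction of pulse solutions}

Fix $h\in C_c^\infty((0,1))$ with $h\ge0$ and $\int h=1$. For $0<\eps<T/2$ put
$h_\eps(t)=\eps^{-1}h(t/\eps)$. We need to describe the pulses only on the set
\[
D=\{(t,x)\in M:\ t+d(x)\le2r\}.
\]

\begin{lemma}\label{lem:pulse}
Let $\chi\in C_c^\infty(\Gamma)$, and let $u_\eps$ be the forward wave with
boundary value $\chi(y)h_\eps(t)$. Then $u_\eps=0$ where $t\le d(x)$, and
\begin{equation}\label{eq:pulse}
\bigl|u_\eps(t,x)-a_0(x)\,h_\eps(t-d(x))\bigr|\le C\qquad\text{on } D .
\end{equation}
Here $C$ and $a_0\in C^\infty(\overline\Omega)$ are independent of $\eps$, the
support of $a_0$ lies in $N$, and $a_0=\chi(y)A(y,s)$ for $s\le r$.
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{lem:energy}(a) with $\phi=d$. For the second, put
$a_0=\chi A$ on $N$ and solve the linear ordinary differential equations in $s$
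\[
La_1=\Delta a_0,\qquad La_2=\Delta a_1,\qquad a_1=a_2=0\ \text{ at } s=0 .
\]
All three amplitudes vanish for $y\notin\operatorname{supp}\chi$. Multiply them by
a cutoff in $s$ that equals $1$ near $[0,r]$ and $0$ near $\rho$, and extend them
by zero. They are now smooth on $\overline\Omega$, and the equations for them
still hold where $d\le r$.

Let $H_1(t)=\int_0^th_\eps$ and $H_2(t)=\int_0^tH_1$. Then $0\le H_1\le1$, and
$0\le H_2(t)\le T$ for $t\le T$. Define
\[
U=a_0\,h_\eps(t-d)+a_1H_1(t-d)+a_2H_2(t-d),\qquad F=(\Delta a_2)\,H_2(t-d).
\]
These functions are smooth on $M$ and vanish near $t=0$, and $U=u_\eps$ on
$\Sigma$. By \eqref{eq:prog}, $PU=-F$ where $d\le r$. At the other points of $D$
we have $t<r<d$, and both sides vanish. So $PU=-F$ on $D$.

Let $R$ solve \eqref{eq:L} with source $F$ and zero boundary value. Since
$|\partial_tF|\le|\Delta a_2|$, Lemma \ref{lem:energy}(b) bounds $R$ uniformly in
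$\eps$. Finally, $u_\eps-U-R$ vanishes on $\Sigma$ and is annihilated by $P$ on
$D$. It therefore vanishes on $D$, by Lemma \ref{lem:energy}(a) with
$\phi=2r-d$. This proves \eqref{eq:pulse}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $m(s)=(bA^2J)(y_0,s)$ for $0\le s\le r$. We show that $m=0$ by using the
pulse twice, first as $u$ and then, reversed in time, as $v$.

\medskip\noindent
\emph{Step 1: the square of a pulse.} Let $v$ be a backward wave that vanishes
outside $D$. By \eqref{eq:pulse},
\[
\bigl|u_\eps^2-a_0^2\,h_\eps(t-d)^2\bigr|\le C\bigl(h_\eps(t-d)+1\bigr)
\qquad\text{on } D,
\]
and the right side is bounded in $L^1(M)$ uniformly in $\eps$. Thus \eqref{eq:id}
and the substitution $t=d(x)+\eps\tau$ give
\[
0=\eps\int_Mb\,u_\eps^2\,v\dd x\dd t
=\int_\Omega b\,a_0^2\int_0^1h(\tau)^2\,v(d(x)+\eps\tau,x)\dd\tau\dd x+O(\eps).
\]
Let $\eps\to0$. Since $v(d(x),x)=0$ when $d(x)>r$, we obtain
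\[
\int_\Gamma\chi(y)^2\int_0^r(bA^2J)(y,s)\,v(s,\gamma_y(s))\dd s\dd y=0 .
\]
The inner integral is continuous in $y$, and $\chi\in C_c^\infty(\Gamma)$ is
arbitrary. Letting $\chi^2$ concentrate at $y_0$, we conclude that
\begin{equation}\label{eq:ray}
\int_0^r m(s)\,v(s,\gamma(s))\dd s=0
\qquad\text{for every backward wave $v$ vanishing outside $D$.}
\end{equation}

\medskip\noindent
\emph{Step 2: the reversed pulse.} Now fix $\chi$ with $\chi(y_0)=1$, and extend
$u_\eps$ by zero to $t<0$. For $0<\sigma\le r$ put
\[
v(t,x)=u_\eps(2\sigma-t,x).
\]
This solves $Pv=0$ and vanishes where $t+d(x)\ge2\sigma$. Since
$2\sigma\le2r<T$, it is a backward wave vanishing outside $D$. On the ray,
$v(s,\gamma(s))=0$ for $s\ge\sigma$. For $0\le s\le\sigma$ the point
$(2\sigma-s,\gamma(s))$ lies in $D$, so \eqref{eq:pulse} gives
\[
\bigl|v(s,\gamma(s))-A(y_0,s)\,h_\eps(2\sigma-2s)\bigr|\le C,
\]
with $C$ independent of $\eps$ and $\sigma$. Inserting this in \eqref{eq:ray}
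yields
\[
\Bigl|\int_0^\sigma m(s)A(y_0,s)\,h_\eps(2\sigma-2s)\dd s\Bigr|
\le C\int_0^\sigma|m(s)|\dd s .
\]
As $\eps\to0$, the left side tends to $\frac12|m(\sigma)|A(y_0,\sigma)$. Since
$A(y_0,\cdot)$ has a positive lower bound on $[0,r]$,
\[
|m(\sigma)|\le C'\int_0^\sigma|m(s)|\dd s,\qquad 0<\sigma\le r .
\]
By Gronwall's inequality $m=0$, so $b=0$ on $\gamma([0,r])$. As $r<\ell$ was
arbitrary and $b$ is continuous, $b(x_0)=0$. \qed

\subsection{The case of local measurements}

The boundary values of all the waves $u$, $v$ and $V$ used above are supported in
$[0,T]\times\Gamma$, and $\Gamma$ may be taken as small as we like. Green's
formula in Section \ref{sec:lin} then involves the Neumann data only on that set.
So to obtain $\beta_1(x_0)=\beta_2(x_0)$ when $2d(x_0)\le T$, it is enough to
emit and record on any neighborhood of one boundary point nearest to $x_0$.

\section{Conclusion}\label{sec:concl}

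The coefficient of nonlinearity is determined at a point as soon as sound has had
time to travel there from the boundary and return. The proof needs energy
estimates, one three-term progressing wave, and Gronwall's inequality. Because it
uses only shortest paths from the boundary, trapped rays, caustics and the shape
of the boundary play no role. We have addressed uniqueness only. For stability
under geometric hypotheses see \cite{Wen}, and for a numerical algorithm based on
transmitted waves see \cite{AUZ}.

\end{document}
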